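\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Density of states of discrete periodic operators]{The density of states of discrete periodic Schr\"odinger operators: continuation from the spectral edge and generic rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\begin{abstract}
Consider $H=-\Delta+V$ on $\ell^2(\Z^d)$ with a real periodic potential $V$. We prove that the integrated density of states on an arbitrarily short interval at the bottom of the spectrum determines it at all energies. This holds for every periodic potential in every dimension, and the periods need not be known.

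We then prove that for any $d\geq2$ and any periods $q_1,\dots,q_d\geq 2$, the density of states determines a generic potential among all potentials with these periods, up to the symmetries of $\Z^d$. If the period cell has $Q>4$ sites, the first $Q+1$ moments suffice, and this number is optimal. The same holds for every period lattice with no non-zero vector of $\ell^1$ length less than five.

Consequently, a generic potential is determined by its low energy density of states. Gieseker, Kn\"orrer and Trubowitz solved the inverse problem for the density of states when $d=2$ and the periods are distinct odd primes.
\end{abstract}

\maketitle

\section{Introduction and main results}

The density of states is one of the basic observable quantities attached to a periodic operator. It is obtained from the band functions by integrating out the quasi-momentum, so it appears to carry far less information than the Bloch variety. The monograph of Gieseker, Kn\"orrer and Trubowitz \cite{GKT} shows that, on $\Z^2$ and for special periods, it nevertheless determines a generic potential. The purpose of this paper is to solve this inverse problem in all dimensions. General background on periodic operators can be found in \cite{Ku}.

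Let $\Gamma\subset\Z^d$ be a subgroup of finite index, and put
\[
G=\Z^d/\Gamma,\qquad Q=|G|.
\]
We identify $\Gamma$-periodic functions $V:\Z^d\to\C$ with elements of $\C^G$. A function is called periodic if it is $\Gamma$-periodic for some such $\Gamma$. With $e_1,\dots,e_d$ the standard basis of $\Z^d$, let
\begin{equation}\label{H}
H=-\Delta+V,\qquad (\Delta u)(x)=\sum_{j=1}^d\bigl(u(x+e_j)+u(x-e_j)\bigr).
\end{equation}

\begin{definition}
For real $V$, the integrated density of states $N_V$ is the distribution function of the probability measure given by
\[
\int f\,dN_V=\frac1Q\sum_{x\in G}\langle\delta_x,f(H)\delta_x\rangle .
\]
Here the sum runs over representatives in $\Z^d$. We write $E_V=\inf\sigma(H)$.
\end{definition}

The function $N_V$ does not depend on the choice of $\Gamma$. Up to the factor $Q$, its moments are
\[
m_n(V)=\sum_{x\in G}\langle\delta_x,H^n\delta_x\rangle .
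\]
These are polynomials in $V$, so they make sense for complex potentials too.

\begin{definition}
Two potentials $V$ and $W$ are congruent if $W=V\circ g$ for an automorphism $g$ of the graph $\Z^d$, that is, a signed permutation of the coordinates followed by a translation.
\end{definition}

Congruent potentials have the same density of states. For $d=1$ there are in general many other potentials with this property, because $N_V$ only records the discriminant. In higher dimensions, the work \cite{GKT} leads to the following two questions.

\begin{problem}\label{p1}
Let $d\geq2$. Is a generic $\Gamma$-periodic potential determined by its density of states, up to congruence?
\end{problem}

\begin{problem}\label{p2}
Is it enough to know the density of states in a small range of energies?
\end{problem}

We start with Problem \ref{p2}. The function $N_V$ is constant in spectral gaps and has van Hove singularities, so it is only piecewise analytic. Our first theorem says that its first piece determines all the others.

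\begin{theorem}\label{thmA}
Let $d\geq1$, and let $V$ and $W$ be real periodic potentials on $\Z^d$, possibly with different period lattices. If $N_V=N_W$ on $(-\infty,E)$ for some $E>E_V$, then $N_V=N_W$ on $\R$.
\end{theorem}

The proof only uses the asymptotic series of $N_V$ at $E_V$. It therefore gives a statement about the heat trace $\Theta_V(t)=\int e^{-t\lambda}dN_V(\lambda)$.

\begin{corollary}\label{corheat}
Let $V$ and $W$ be real periodic potentials on $\Z^d$. If $\Theta_W(t)/\Theta_V(t)=1+O(t^{-n})$ as $t\to+\infty$ for every $n$, then $N_V=N_W$.
\end{corollary}

We turn to Problem \ref{p1}.

\begin{definition}\label{adm}
Let $d\geq 2$. We call $\Gamma$ admissible if one of the following holds:
\begin{itemize}
\item[(i)] $\Gamma=q_1\Z\oplus\cdots\oplus q_d\Z$, and at least two of the $q_j$ are larger than $1$;
\item[(ii)] $\|\gamma\|_1\geq5$ for every $\gamma\in\Gamma\setminus\{0\}$.
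\end{itemize}
\end{definition}

\begin{theorem}\label{thmB}
Let $\Gamma$ be admissible and $M=\max\{Q+1,6\}$. There is a non-zero polynomial $\mathcal F$ on $\C^G$ with the following property. If $V,W\in\C^G$, $\mathcal F(V)\neq0$ and
\[
m_n(W)=m_n(V),\qquad n=1,2,\dots,M,
\]
then $W$ is congruent to $V$.
\end{theorem}

\begin{theorem}\label{thmC}
Let $\Gamma$ be admissible, and let $V,W\in\R^G$ with $\mathcal F(V)\neq0$. If $N_V=N_W$ on $(-\infty,E)$ for some $E>E_V$, then $W$ is congruent to $V$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The condition $\mathcal F(V)\neq0$ defines an open dense subset of $\R^G$ of full measure. No genericity is required of $W$.
\item One has $M=Q+1$ except for the $2\times2$ cell. The first $Q$ moments are never enough; see Remark \ref{sharp}.
\item If only one $q_j$ exceeds $1$, then $dN_V$ is the convolution of a one-dimensional density of states with a fixed measure. This is why that case is excluded in (i).
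\item Conjugation by $(-1)^{x_1+\dots+x_d}$ changes the sign of $\Delta$. Hence Theorems \ref{thmA} and \ref{thmC} also hold at the top of the spectrum.
\end{enumerate}
\end{remark}

The closest earlier result is the main theorem of \cite{GKT}; see also \cite{Pe}. It says that for $d=2$ and distinct odd primes $q_1,q_2$, a germ of the density of states determines a generic potential up to congruence. Its proof relies on a compactification of the Bloch variety, the monodromy of the family of Fermi curves, and the Torelli theorem for curves. B\"attig \cite{Ba} compactified the Fermi surface for $d=3$. To our knowledge, Problem \ref{p1} has remained open for $d\geq3$ and for general periods when $d=2$, and Theorem \ref{thmA} is new for every $d\geq2$. In one respect \cite{GKT} asks for less than we do: the germ there is not tied to an end of the spectrum. We do not treat windows in the interior of the spectrum, nor operators on $\R^d$.

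Inverse problems in which the quasi-momentum is retained have been studied much more. Kappeler \cite{Ka} proved generic uniqueness results for Floquet data. For Fermi and Floquet isospectrality, see \cite{LiuF,BFL,CFK} and the references there.

Our approach comes from Liu's proof of the irreducibility of the Fermi variety \cite{Liu}, which was developed further in \cite{FLM}. Liu avoids compactifications. He shows that every factor of the characteristic Laurent polynomial is seen at certain points at infinity. There the leading term does not depend on $V$, and a group of roots of unity permutes its factors transitively. A comparison of degrees finishes the proof. We use this idea twice.

For Theorem \ref{thmA}, we use it in the Floquet variables. The low energy part of $N_V$ continues analytically to a volume function, which only involves the lowest band function at imaginary quasi-momenta. We follow this one branch to infinity. There, its translates by the roots of unity exhaust the spectrum of the Floquet matrix. As a result, all moments of $dN_V$ appear in the poles of the Mellin transform of the volume function.

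For Theorem \ref{thmB}, we use it in the space of potentials. The first $Q$ moment equations have $Q!$ solutions, and at infinity these are the permutations of $V$. This count is classical in inverse eigenvalue problems \cite{Fr,Ka}. The solutions that satisfy one more equation form a group. By examining the places at infinity where two values of $V$ collide, we show that these solutions have no poles. A degree argument then forces them to be linear in $V$.

\section{Main results}\label{Smain}

In this section we state the three results from which the theorems of the Introduction follow. Let $T_j$ be the shift $(T_ju)(x)=u(x+e_j)$ on $\C^G$. For $z\in(\C^\star)^d$, where $\C^\star=\C\setminus\{0\}$, put
\[
D(z)=\sum_{j=1}^d\bigl(z_jT_j+z_j^{-1}T_j^{-1}\bigr),\qquad p(z)=\sum_{j=1}^d\bigl(z_j+z_j^{-1}\bigr).
\]
We write $e^y=(e^{y_1},\dots,e^{y_d})$. If $V$ is real and $y\in\R^d$, then $D(e^y)-V+c$ is a non-negative irreducible matrix for large $c$. By the Perron--Frobenius theorem, $D(e^y)-V$ has exactly one eigenvalue with a positive eigenvector. It is algebraically simple and is the largest real eigenvalue.

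\begin{definition}
Denote this eigenvalue by $\Lambda(y)$, and let
\[
\Omega_V(\eta)=\Vol\{y\in\R^d:\Lambda(y)\leq\eta\}.
\]
\end{definition}

A positive eigenvector remains one when $\Gamma$ is replaced by a subgroup of finite index. Thus $\Lambda$ and $\Omega_V$ do not depend on the choice of $\Gamma$.

\begin{theorem}\label{thmvol}
Let $V$ be real and periodic. There is a function $\varphi_V$, holomorphic near $0$, such that $\varphi_V(0)>0$ and, for small $\varepsilon>0$,
\[
N_V(E_V+\varepsilon)=(2\pi)^{-d}\varepsilon^{d/2}\varphi_V(\varepsilon),\qquad
\Omega_V(-E_V+\varepsilon)=\varepsilon^{d/2}\varphi_V(-\varepsilon).
\]
Moreover, $\Omega_V$ vanishes on $(-\infty,-E_V]$ and is real analytic on $(-E_V,\infty)$.
\end{theorem}

\begin{theorem}\label{thmzeta}
Let $V$ be real and periodic, with $E_V<0$. The integral
\[
Z_V(s)=\int_{\R^d}\Lambda(y)^{-s}\,dy=\int\eta^{-s}\,d\Omega_V(\eta)
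\]
converges for $\operatorname{Re}s>0$ and extends meromorphically to $\C$. For $n=0,1,2,\dots$,
\begin{equation}\label{res}
\lim_{s\to-n}(s+n)^dZ_V(s)=2^d\,d!\int(-\lambda)^n\,dN_V(\lambda).
\end{equation}
\end{theorem}

\begin{remark}
For constant $V$, the function $\Lambda$ is a Laurent polynomial in $e^y$, and $Z_V$ is a Mellin integral of a familiar kind; compare \cite{NP}. Logarithmic asymptotics of integrals over positive real cycles are also a standard theme in mirror symmetry \cite{AGIS}. The point of \eqref{res} is that a single eigenvalue accounts for all $Q$ bands.
\end{remark}

Our next result concerns the moment equations. We introduce a hopping parameter $h\in\C$ and set
\[
m_n(V,h)=\sum_{x\in G}\langle\delta_x,(V-h\Delta)^n\delta_x\rangle .
\]
This polynomial is homogeneous of degree $n$, and it is even in $h$ because $\Z^d$ is bipartite. We have $m_n(V,1)=m_n(V)$ and $m_n(V,0)=\sum_xV(x)^n$. Thus $h=0$ is the hyperplane at infinity of the space of potentials. Consider the system
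\begin{equation}\label{sys}
m_n(W,h)=m_n(V,h),\qquad n=1,\dots,Q,
\end{equation}
for the unknown $W$.

Let $U\subset\C^G$ be the connected open set of potentials with pairwise distinct values. For a permutation $\sigma\in\Sym(G)$, write $\sigma V=V\circ\sigma^{-1}$. At $h=0$ the Jacobian of \eqref{sys} is a non-zero multiple of the Vandermonde determinant. Hence, near $U\times\{0\}$, there is a unique holomorphic solution
\begin{equation}\label{Wsigma}
W_\sigma(V,h)=\sigma V+\sum_{l\geq1}h^l\,w_{\sigma,l}(V).
\end{equation}
By uniqueness, $w_{\sigma,l}$ is homogeneous of degree $1-l$, it vanishes for odd $l$, and
\begin{equation}\label{comp}
W_\sigma(W_\tau(V,h),h)=W_{\sigma\tau}(V,h).
\end{equation}

With $M=\max\{Q+1,6\}$, let $R(V,h)$ be the coefficient of $\lambda^{Q-M}$ in
\begin{equation}\label{Mahler}
\mathcal M(\lambda)=\lambda^Q\exp\Bigl(-\sum_{n\geq1}\frac{m_n(V,h)}{n\lambda^n}\Bigr).
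\end{equation}
It is a universal polynomial in $m_1,\dots,m_M$, and it is homogeneous of degree $M$ in $(V,h)$.

\begin{definition}
Let $\cS$ be the set of $\sigma\in\Sym(G)$ such that $R(W_\sigma(V,h),h)=R(V,h)$ identically near $U\times\{0\}$. Let $\cA$ be the group of permutations of $G$ induced by those automorphisms of the graph $\Z^d$ that permute the cosets of $\Gamma$.
\end{definition}

By \eqref{comp}, $\cS$ is a group. It contains $\cA$, since $W_\sigma=\sigma V$ for $\sigma\in\cA$.

\begin{theorem}\label{thmgroup}
Let $\Gamma$ be admissible. In case {\rm(i)} assume that $q_j\geq2$ for all $j$. Then $\cS=\cA$.
\end{theorem}

Section \ref{Sfl} reviews the Floquet--Bloch transform, and Section \ref{Sprep} studies $\Lambda$ at infinity. Theorems \ref{thmvol} and \ref{thmzeta} are proved in Section \ref{Szeta}. Theorem \ref{thmgroup} is proved in Section \ref{Sgroup}, which does not use the two preceding sections. In Section \ref{Sfinal} we deduce the results of the Introduction.

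\section{Discrete Floquet--Bloch transform}\label{Sfl}

The material in this section is standard; see \cite{Ku}. Write $z^x=z_1^{x_1}\cdots z_d^{x_d}$, and let $\CT$ denote the constant term of a Laurent series in $z$. In the expansion of $\tr(V-hD(z))^n$, a closed walk on $G$ carries the weight $z^\gamma$, where $\gamma\in\Gamma$ is the displacement of its lift to $\Z^d$. Therefore
\begin{equation}\label{CT}
m_n(V,h)=\CT\,\tr(V-hD(z))^n .
\end{equation}
For real $V$ and $k\in\R^d$, let $\lambda_1(k)\leq\dots\leq\lambda_Q(k)$ be the eigenvalues of the Hermitian matrix $V-D(e^{ik})$. It follows from \eqref{CT} that
\begin{equation}\label{IDS}
N_V(\lambda)=\frac{1}{Q(2\pi)^d}\int_{(\R/2\pi\Z)^d}\#\{m:\lambda_m(k)\leq\lambda\}\,dk .
\end{equation}
The support of $dN_V$ is $\sigma(H)$, so $E_V=\min\lambda_1$.

Let
\[
\mu=\{\rho\in(\C^\star)^d:\rho^\gamma=1\text{ for all }\gamma\in\Gamma\}.
\]
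This group has order $Q$ and acts on $(\C^\star)^d$ by coordinatewise multiplication. The functions $x\mapsto\rho^x$, $\rho\in\mu$, form an orthogonal basis of $\C^G$. They are eigenvectors of $D(z)$ with eigenvalues $p(\rho z)$. Multiplication by $\rho^x$ commutes with $V$, and so
\begin{equation}\label{conj}
D(\rho z)-V\ \text{ is unitarily equivalent to }\ D(z)-V,\qquad \rho\in\mu .
\end{equation}

Part (1) of the next lemma contains Kingman's convexity theorem \cite{Ki}, and part (2) is the comparison argument of Kirsch and Simon \cite{KS}.

\begin{lemma}\label{leperron}
Let $V$ be real.
\begin{enumerate}
\item The function $\Lambda$ is real analytic, even and convex, and $|\Lambda(y)-p(e^y)|\leq\|V\|_\infty$.
\item We have $E_V=-\Lambda(0)$, and there is $c>0$ such that
\[
\lambda_1(k)-E_V\geq c\min_{\rho\in\mu}\bigl(2d-p(\rho e^{ik})\bigr),\qquad k\in\R^d.
\]
\end{enumerate}
\end{lemma}

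\begin{proof}
A simple eigenvalue is analytic, and transposition changes $y$ into $-y$. For large $c$, the sum of the entries of $(D(e^y)-V+c)^n$ is a positive combination of exponentials in $y$, so its logarithm is convex. By the spectral radius formula, $\log(\Lambda+c)$ is convex, and hence so is $\Lambda$. The bound in (1) follows from the monotonicity of the Perron eigenvalue in the matrix entries.

Let $\psi>0$ satisfy $(D(1,\dots,1)-V)\psi=\Lambda(0)\psi$. For $f\in\C^G$,
\begin{align*}
\bigl\langle\psi f,(V-D(e^{ik})+\Lambda(0))\psi f\bigr\rangle
&=\sum_{x\in G}\sum_{j=1}^d\psi(x)\psi(x+e_j)\,|f(x)-e^{ik_j}f(x+e_j)|^2\\
&\geq(\min\psi)^2\,\bigl\langle f,(2d-D(e^{ik}))f\bigr\rangle .
\end{align*}
Since $\lambda_1(0)=-\Lambda(0)$, this gives (2).
\end{proof}

\section{Preparations}\label{Sprep}

In this section $V$ is real. Passing to a subgroup of $\Gamma$, we assume that $\Gamma=q\Z^d$ with $q\geq2$. Then $\mu$ consists of all $d$-tuples of $q$-th roots of unity. We use the coordinates $t=(t_1,\dots,t_d)$ defined by
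\begin{equation}\label{tz}
z_j=(t_jt_{j+1}\cdots t_d)^{-1},\qquad j=1,\dots,d.
\end{equation}
With $z=e^y$, the set $(0,1]^d$ corresponds to the chamber
\[
y_1\geq y_2\geq\dots\geq y_d\geq0 .
\]
On $(0,1]^d$, define $\nu(t)=\Lambda(y)-p(z)$.

\begin{lemma}\label{lecube}
The function $\nu$ extends holomorphically to a neighborhood of $[0,1]^d$ in $\C^d$. For all $t\in(\C^\star)^d$ close to $0$, the number $p(z)+\nu(t)$ is an eigenvalue of $D(z)-V$.
\end{lemma}

\begin{proof}
Decompose $\C^G=X_0\oplus X_1\oplus\dots\oplus X_d$. Here $X_0$ is the space of constants, and for $j\geq 1$ the space $X_j$ is spanned by the functions $\rho^x$ with $\rho_1=\dots=\rho_{j-1}=1$ and $\rho_j\neq1$. Let $\Pi_j$ be the orthogonal projections. The operator $D(z)-p(z)$ vanishes on $X_0$. On $X_j$ it equals $z_jB_j(t)$, where
\[
B_j(t)=\sum_{i\geq j}\Bigl(\frac{z_i}{z_j}(T_i-1)+\frac1{z_iz_j}(T_i^{-1}-1)\Bigr).
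\]
By \eqref{tz}, $B_j$ is a polynomial in $t$. For $t\in[0,1]^d$, its eigenvalue on $\rho^x\in X_j$ has real part at most $\operatorname{Re}\rho_j-1<0$. So $B_j(t)$ is invertible on the closed cube.

Take as unknowns $\nu\in\C$ and $u_j\in X_j$, $1\leq j\leq d$. Put $u=1+\sum_{j}z_j^{-1}u_j$, and consider the equations
\begin{equation}\label{scaled}
\Pi_0(V+\nu)u=0,\qquad B_j(t)u_j=\Pi_j(V+\nu)u,\quad j=1,\dots,d.
\end{equation}
They are polynomial in $t$ and in the unknowns. For $t\in(\C^\star)^d$, they say exactly that $(D(z)-V)u=(p(z)+\nu)u$.

Fix $t^0\in[0,1]^d$. Let $l$ be the largest index with $t^0_l=0$, and let $l=0$ if there is none. At $t^0$ we have $z_j^{-1}=0$ for $j\leq l$ and $z_j^{-1}>0$ for $j>l$. Hence $u$ does not involve $u_1,\dots,u_l$. It ranges over the functions of mean one in $X_0\oplus X_{l+1}\oplus\dots\oplus X_d$, which is the space of functions independent of $x_1,\dots,x_l$. The equations with indices $0,l+1,\dots,d$ become
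\begin{equation}\label{reduced}
(D'-V')u=(p'+\nu)u .
\end{equation}
Here $D'$ and $p'$ consist of the terms of $D$ and $p$ with $j>l$, and $V'$ is the average of $V$ over $x_1,\dots,x_l$.

Choose the Perron solution of \eqref{reduced}, so that $u>0$. If $l=d$, this simply means $u=1$ and $\nu=-V'$. The eigenvalue is algebraically simple and $u$ has non-zero mean. Therefore the linearization of \eqref{reduced} with respect to $(\nu,u_{l+1},\dots,u_d)$ is invertible. The remaining equations in \eqref{scaled} determine $u_1,\dots,u_l$, because the $B_j(t^0)$ are invertible. The full linearization is block triangular with invertible diagonal blocks.

The implicit function theorem now gives a holomorphic solution of \eqref{scaled} in a ball around $t^0$. The system is invariant under complex conjugation, so this solution is real for real $t$. In a smaller ball $u$ stays positive for real $t$. Thus $p(z)+\nu=\Lambda(y)$ at the points of $(0,1]^d$ in that ball. By the identity theorem, these local extensions agree on overlaps. The last assertion follows from the case $t^0=0$.
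\end{proof}

Since $p(z)/z_1$ is a polynomial in $t$, the function
\begin{equation}\label{A}
A(t)=t_1t_2\cdots t_d\,\bigl(p(z)+\nu(t)\bigr)
\end{equation}
is holomorphic near $[0,1]^d$. On $(0,1]^d$ it equals $\Lambda(y)/z_1$.

\begin{lemma}\label{leorbit}
The Taylor coefficient of $(t_1\cdots t_d)^n$ in $A(t)^n$ at $t=0$ equals $\int(-\lambda)^ndN_V(\lambda)$.
\end{lemma}

\begin{proof}
Let $\mathbb T_\varepsilon$ be the torus $|t_1|=\dots=|t_d|=\varepsilon$. In the variables $z$ it is given by $|z_j|=\varepsilon^{-(d-j+1)}$, so it is invariant under $\mu$. The change of variables \eqref{tz} is unimodular and preserves the normalized Haar measure. On $\mathbb T_\varepsilon$, put $\tilde\Lambda(z)=p(z)+\nu(t)$. By Cauchy's formula, the coefficient in question is the mean of $\tilde\Lambda^n$ over $\mathbb T_\varepsilon$.

By Lemma \ref{lecube} and \eqref{conj}, each $\tilde\Lambda(\rho z)$, $\rho\in\mu$, is an eigenvalue of $D(z)-V$. Let $\rho\neq\rho'$, and let $j$ be the first index at which they differ. Then
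\[
|p(\rho z)-p(\rho'z)|\geq\bigl(|\rho_j-\rho_j'|-4d\varepsilon\bigr)|z_j| .
\]
The right side tends to infinity as $\varepsilon\to0$, while $\nu$ stays bounded. For small $\varepsilon$, the $Q$ numbers $\tilde\Lambda(\rho z)$ are therefore distinct, so they are all the eigenvalues of $D(z)-V$. Consequently,
\[
\sum_{\rho\in\mu}\tilde\Lambda(\rho z)^n=\tr(D(z)-V)^n,\qquad z\in\mathbb T_\varepsilon .
\]
The $Q$ terms on the left have the same mean. By \eqref{CT}, the mean of the right side is $Q\int(-\lambda)^ndN_V$.
\end{proof}

\section{Proof of Theorems \ref{thmvol} and \ref{thmzeta}}\label{Szeta}

\begin{proof}[\bf Proof of Theorem \ref{thmvol}]
By Lemma \ref{leperron} and \eqref{conj}, the minimum of $\lambda_1$ is attained exactly at the $Q$ points with $e^{ik}\in\mu$. At these points $\lambda_1$ is a simple eigenvalue with positive definite Hessian. They contribute equally to \eqref{IDS}. Hence, for small $\varepsilon>0$,
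\begin{equation}\label{local}
N_V(E_V+\varepsilon)=(2\pi)^{-d}\Vol\{k\text{ near }0:\lambda_1(k)\leq E_V+\varepsilon\}.
\end{equation}
Near $0$, the function $\lambda_1$ extends to an even holomorphic function, and $\lambda_1(iy)=-\Lambda(y)$. By Taylor's formula,
\[
\lambda_1(k)-E_V=k^{T}B(k)k,\qquad B(k)=\int_0^1(1-s)\,(\operatorname{Hess}\lambda_1)(sk)\,ds .
\]
The matrix $B$ is symmetric and even in $k$, its Taylor coefficients are real, and $B(0)>0$. Thus $\xi(k)=B(k)^{1/2}k$ is an odd local biholomorphism which preserves both $\R^d$ and $i\R^d$, and $\lambda_1(k)-E_V=\xi^T\xi$.

Let $J(\xi)$ be the Jacobian determinant of the inverse map. It is even and $J(0)>0$. Therefore
\[
\varphi_V(\varepsilon)=\int_{\xi\in\R^d,\ |\xi|\leq1}J(\sqrt\varepsilon\,\xi)\,d\xi
\]
is holomorphic near $0$, and $\varphi_V(0)>0$. The first formula of the theorem follows from \eqref{local}.

Now write $\xi(iy)=iv(y)$ with $v$ real. Then $\Lambda(y)+E_V=|v|^2$ near $0$, and $dy=J(iv)\,dv$. Since $\Lambda$ is convex, $y=0$ is its only minimum point and its low sublevel sets are close to $0$. This gives the second formula and the vanishing of $\Omega_V$ on $(-\infty,-E_V]$.

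By convexity, $\partial_r\Lambda(r\theta)>0$ for all $r>0$ and $|\theta|=1$. For $\eta>-E_V$, the equation $\Lambda(r\theta)=\eta$ thus has a unique positive solution $r(\eta,\theta)$, and this solution is real analytic. Hence $\Omega_V(\eta)=\frac1d\int_{|\theta|=1}r(\eta,\theta)^d\,d\theta$ is real analytic.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmzeta}]
We have $\Lambda\geq-E_V>0$, and convergence follows from Lemma \ref{leperron}(1). As in Section \ref{Sprep}, we take $\Gamma=q\Z^d$.

The function $A$ in \eqref{A} is positive on $[0,1]^d$. Indeed, it equals $\Lambda/z_1$ where all $t_j>0$, and it equals $p(z)/z_1\geq1$ elsewhere. The chamber $y_1\geq\dots\geq y_d\geq0$ contributes to $Z_V(s)$ the integral
\begin{equation}\label{chamber}
\int_{[0,1]^d}(t_1\cdots t_d)^{s-1}A(t)^{-s}\,dt .
\end{equation}
We use the following standard fact, whose proof is recalled in the Appendix.

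\smallskip
{\bf Claim 1:} Let $F(t,s)$ be holomorphic for $t$ near $[0,1]^d$ and $s\in\C$. Then $\int_{[0,1]^d}(t_1\cdots t_d)^{s-1}F(t,s)\,dt$ extends meromorphically to $\C$. As $s\to-n$, its product with $(s+n)^d$ tends to the Taylor coefficient of $(t_1\cdots t_d)^n$ in $F(t,-n)$.
\smallskip

By Claim 1 and Lemma \ref{leorbit}, the integral \eqref{chamber} extends meromorphically, and its product with $(s+n)^d$ tends to $\int(-\lambda)^ndN_V$.

Up to a null set, $\R^d$ is the disjoint union of the $2^dd!$ images of the chamber under signed permutations. The integral over each image is of the form \eqref{chamber} for a potential congruent to $V$, and this potential has the same density of states. Summing over the images gives \eqref{res}.
\end{proof}

\section{Proof of Theorem \ref{thmgroup}}\label{Sgroup}

Throughout this section $\Gamma$ is as in Theorem \ref{thmgroup}. For $x,y\in G$, let $a(x,y)$ be the number of vectors among $\pm e_1,\dots,\pm e_d$ whose class in $G$ is $y-x$. Then $a$ is symmetric and $a(x,x)=0$. We denote by $(x\,y)$ the transposition of $x$ and $y$.

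\begin{lemma}\label{lew2}
For $\sigma\in\Sym(G)$, $V\in U$ and $x\in G$,
\[
w_{\sigma,2}(V)(\sigma x)=\sum_{y\neq x}\frac{a(x,y)-a(\sigma x,\sigma y)}{V(x)-V(y)} .
\]
\end{lemma}

\begin{proof}
The coefficient of $h^2$ in $m_n(V,h)$ is
\[
\frac n2\sum_{x,y}a(x,y)\sum_{i+j=n-2}V(x)^iV(y)^j
=n\sum_xV(x)^{n-1}b_x(V),
\]
where $b_x(V)=\sum_{y\neq x}a(x,y)/(V(x)-V(y))$. Insert \eqref{Wsigma} into \eqref{sys} and compare the coefficients of $h^2$. This gives
\[
\sum_xV(x)^{n-1}\bigl(w_{\sigma,2}(V)(\sigma x)+b_{\sigma x}(\sigma V)-b_x(V)\bigr)=0,\qquad n=1,\dots,Q.
\]
The Vandermonde matrix is invertible, so every bracket vanishes.
\end{proof}

The next lemma is the main step. Call $V^0$ a simple point of the hyperplane $\{V(x)=V(y)\}$ if $\{x,y\}$ is the only pair of sites at which $V^0$ takes equal values.

\begin{lemma}\label{lekey}
Let $\sigma\in\cS$, $x\neq y$, and assume that $(x\,y)\notin\cS$. Then every $w_{\sigma,l}$ extends holomorphically across the simple points of $\{V(x)=V(y)\}$. In particular,
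\begin{equation}\label{edge}
a(\sigma x,\sigma y)=a(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=(x\,y)$, and let $V^0$ be a simple point. The map given by the first $Q$ power sums has local degree two at $\sigma V^0$. Hence, for $(V,h)$ in a small ball $\mathcal B$ around $(V^0,0)$, the system \eqref{sys} has exactly two solutions $W',W''$ close to $\sigma V^0$, counted with multiplicity. For any holomorphic function $F(W,V,h)$, the trace $F(W',V,h)+F(W'',V,h)$ is holomorphic on $\mathcal B$. Near $\mathcal B\cap(U\times\{0\})$, the two solutions are $W_\sigma$ and $W_{\sigma\tau}$.

Put $f'=R(W',h)-R(V,h)$ and $f''=R(W'',h)-R(V,h)$. The expressions
\[
f'f'',\qquad g=f'+f'',\qquad g_1=f'W''+f''W'
\]
are polynomials in traces, so they are holomorphic on $\mathcal B$. Since $\sigma\in\cS$, the product $f'f''$ vanishes on an open set, and hence on all of $\mathcal B$. Since $\sigma\tau\notin\cS$ and $U$ is connected, $g$ does not vanish identically.

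At a point where $g\neq0$, exactly one of $f',f''$ is zero, and $g_1/g$ is the corresponding solution. Thus $g_1/g$ is bounded. By the Riemann extension theorem, it is holomorphic on $\mathcal B$. It coincides with $W_\sigma$ near $\mathcal B\cap(U\times\{0\})$, so its Taylor coefficients in $h$ extend the $w_{\sigma,l}$. Finally, \eqref{edge} follows from Lemma \ref{lew2}.
\end{proof}

\begin{lemma}\label{leproper}
$\cS\neq\Sym(G)$.
\end{lemma}

\begin{proof}
We compute the component of $R$ of lowest degree in $h$. Let
\[
L=\min\{\|\gamma\|_1:\gamma\in\Gamma\setminus\{0\}\}\geq2 ,
\]
and write
\[
\det(\lambda-V+hD(z))=\sum_{\gamma\in\Gamma}P_\gamma(\lambda)z^\gamma .
\]
Each $P_\gamma$ is a polynomial in $\lambda$, $V$ and $h$. The terms of the determinant correspond to collections of disjoint directed cycles in $G$ with steps labelled by the vectors $\pm e_j$. Each step contributes a factor $h$, so $P_\gamma=O(h^{\|\gamma\|_1})$.

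Let $\|\gamma\|_1=L$. If a collection has $L$ steps and total displacement $\gamma$, then it does not contain two opposite steps. Each of its cycles thus has non-zero displacement and at least $L$ steps, so there is only one cycle. Let $\cC_\gamma$ be the set of these cycles. It is non-empty and translation invariant, because every shortest lattice path with displacement $\gamma$ projects to such a cycle. We obtain
\begin{align*}
P_0&=\prod_{x\in G}(\lambda-V(x))+O(h),\\
P_\gamma&=(-1)^{L-1}h^L\sum_{C\in\cC_\gamma}\prod_{x\notin C}(\lambda-V(x))+O(h^{L+1}).
\end{align*}
Transposition gives $P_{-\gamma}=P_\gamma$.

By \eqref{CT} and \eqref{Mahler}, as series in $\lambda^{-1}$,
\[
\mathcal M=P_0\exp\CT\log\Bigl(1+\sum_{\gamma\neq0}\frac{P_\gamma}{P_0}z^\gamma\Bigr)
=P_0-\frac12\sum_{\gamma\neq0}\frac{P_\gamma^2}{P_0}+O(h^{3L}).
\]
Since $M>Q$, the polynomial $P_0$ does not contribute to $R$. Put $r=M-2L$, and let $[\zeta^r]$ denote the coefficient of $\zeta^r$. Then $R=h^{2L}R_0(V)+O(h^{2L+1})$, where
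\begin{equation}\label{R0}
R_0(V)=-\frac12\sum_{\|\gamma\|_1=L}\ \sum_{C,C'\in\cC_\gamma}[\zeta^r]\prod_{x\in G}\bigl(1-\zeta V(x)\bigr)^{1-1_C(x)-1_{C'}(x)} .
\end{equation}
Here $1_C$ is the indicator function of the set of vertices of $C$. By \eqref{Wsigma}, $R_0(\sigma V)=R_0(V)$ for $\sigma\in\cS$. It remains to show that $R_0$ is not a symmetric polynomial.

\smallskip
{\bf Case 1:} $\Gamma=2\Z\oplus2\Z$. Then $r=2$, and the cycles are the two rows and the two columns. By \eqref{R0}, the coefficient of $V(0)V(e_1)$ is $0$, while that of $V(0)V(e_1+e_2)$ is $4$.

\smallskip
{\bf Case 2:} all other $\Gamma$. We first check that $Q\geq2L+2$. In case (i) of Definition \ref{adm}, either $L=2$ and $Q\geq6$, or $L\geq3$ and $Q\geq L^2$.

In case (ii), take the $\ell^1$ ball of radius $\lfloor(L-1)/2\rfloor\geq2$ in $\Z^d$, and add the point $(L/2)e_1$ if $L$ is even. This set has diameter less than $L$, so it injects into $G$. Counting only its points on the axes and the $2d(d-1)\geq 2d$ points $\pm e_i\pm e_j$ with $i<j$, we get
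\begin{equation}\label{Qbig}
Q\geq dL+2 .
\end{equation}

Thus $M=Q+1$ and $r\geq3$. Let $y\neq0$. Only pairs with $0\in C\cap C'$ contribute to the monomial $V(0)^{r-1}V(y)$ in \eqref{R0}. Put
\[
n_\gamma=\#\{C\in\cC_\gamma:0\in C\},\qquad n_*=\sum_{\|\gamma\|_1=L}n_\gamma^2>0,
\]
\[
f(y)=\sum_{\|\gamma\|_1=L}n_\gamma\,\#\{C\in\cC_\gamma:0,y\in C\}.
\]
The coefficient of this monomial is $n_*/2-f(y)$. If $R_0$ were symmetric, $f$ would equal a constant $f_0$ on $G\setminus\{0\}$.

In case (i) the cycles are coordinate lines. So $f(e_j)>0$ when $q_j=L$, whereas $f(e_1+e_2)=0$. In case (ii), each cycle through $0$ has $L-1$ other vertices, of which at least two are neighbors of $0$. Hence
\[
(Q-1)f_0=(L-1)n_*,\qquad 2d\,f_0\geq2n_* .
\]
These give $Q-1\leq d(L-1)$, which contradicts \eqref{Qbig}.
\end{proof}

\begin{lemma}\label{lenotr}
If $\Gamma\neq2\Z\oplus2\Z$, then $\cS$ contains no transposition.
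\end{lemma}

\begin{proof}
Let $K=\{0\}\cup\{\kappa\in G\setminus\{0\}:(0\,\kappa)\in\cS\}$. The group $\cS$ contains the translations. If it contains $(x\,y)$ and $(y\,x')$ with $x\neq x'$, then it contains $(x\,x')$. So $K$ is a subgroup of $G$, and for $x\neq y$ we have $(x\,y)\in\cS$ if and only if $y-x\in K$. By Lemma \ref{leproper}, $K\neq G$. Hence $\pm e_j\notin K$ for some $j$.

Suppose that $K\neq\{0\}$. Let $\mathcal N\subset G$ be the set of classes of $\pm e_1,\dots,\pm e_d$. Apply \eqref{edge} to $\sigma=(0\,\kappa)$ and to the pair $\{0,e\}$ with $e\notin K$. This yields $a(\kappa,e)=a(0,e)$, and therefore
\begin{equation}\label{module}
e-\kappa\in\mathcal N\qquad\text{for all } e\in\mathcal N\setminus K,\ \kappa\in K\setminus\{0\}.
\end{equation}

In case (ii), choose $e',e''\in\{\pm e_1,\dots,\pm e_d\}$ representing $e_j-\kappa$ and $-e_j-\kappa$. The vector $2e_j-e'+e''$ lies in $\Gamma$ and has length at most $4$, so it is zero. This forces $e'=e_j$ and $\kappa=0$, a contradiction.

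In case (i), every element of $\mathcal N$ has exactly one non-zero coordinate in $G=\prod_i\Z/q_i\Z$. No $e_l$ lies in $K$, since otherwise $e_j-e_l$ would violate \eqref{module}. Hence $\pm e_l-\kappa\in\mathcal N$ for all $l$ and all $\kappa\in K\setminus\{0\}$.

Fix such a $\kappa$ and an index $i$ with $\kappa_i\neq0$. For $l\neq i$, all coordinates of $\pm e_l-\kappa$ other than the $i$-th must vanish. So $\kappa_l=1=-1$ in $\Z/q_l\Z$, and $\kappa$ vanishes outside the positions $i$ and $l$. As this holds for every $l\neq i$, we get $d=2$ and $q_l=2$. Exchanging $i$ and $l$ gives $q_i=2$. This is the excluded lattice.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmgroup}]
If $\Gamma=2\Z\oplus2\Z$, then $\cA$ has order $8$ and index $3$ in $\Sym(G)$. So $\cS=\cA$ by Lemma \ref{leproper}.

For any other $\Gamma$, let $\sigma\in\cS$. By Lemmas \ref{lekey} and \ref{lenotr}, each $w_{\sigma,l}$ is holomorphic outside a finite union of subspaces of codimension two. By Hartogs' theorem, it is entire. It is homogeneous of degree $1-l$, so it vanishes for $l\geq2$. Since also $w_{\sigma,1}=0$, we have $W_\sigma=\sigma V$. Therefore
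\begin{equation}\label{linear}
m_n(\sigma V,h)=m_n(V,h)\qquad\text{for all }V,h\text{ and }n\leq Q.
\end{equation}
By \eqref{edge}, $\sigma$ is an automorphism of the quotient graph on $G$, and it preserves the edge multiplicities $a$. We must lift it to $\Z^d$.

In case (ii) the quotient graph is simple, and every $4$-cycle in it lifts to a unit square. Attach a $2$-cell to each $4$-cycle. The resulting complex is the quotient by $\Gamma$ of the $2$-skeleton of the cubical grid, and this skeleton is simply connected. Hence $\sigma$ lifts to an automorphism of the graph $\Z^d$, and $\sigma\in\cA$.

In case (i) we use the theorem of Sabidussi and Vizing \cite[Chapter 6]{HIK}. It states that an automorphism of a Cartesian product of finite connected prime graphs is given by a permutation of the factors together with isomorphisms between the corresponding factors. In the simple graph underlying our quotient, the $j$-th coordinate contributes
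\begin{itemize}
\item one prime factor $K_2$, with $a=2$, if $q_j=2$;
\item two prime factors $K_2$, with $a=1$, if $q_j=4$;
\item one prime factor, the cycle of length $q_j$, otherwise.
\end{itemize}
We only need to check that $\sigma$ respects the grouping of the factors of the second kind into pairs.

If such factors occur, then $Q\geq8$, so \eqref{linear} holds for $n=8$. For distinct $x^1,\dots,x^4\in G$, the monomial $h^4V(x^1)\cdots V(x^4)$ occurs in $m_8$ exactly when these four sites are the image of a closed walk of four steps in $\Z^d$. Such a walk visits four distinct points, so it is a unit square. Thus $\sigma$ permutes the images of unit squares. The $4$-cycles spanned by two factors $K_2$ are such images if and only if the two factors come from different coordinates. Hence the pairs are respected.

It follows that $\sigma$ permutes coordinates with equal periods and acts on each of them by a map $x_j\mapsto\pm x_j+b_j$. So $\sigma\in\cA$.
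\end{proof}

\section{Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}\label{Sfinal}

\begin{proof}[\bf Proof of Theorem \ref{thmA} and Corollary \ref{corheat}]
Under the hypothesis of Theorem \ref{thmA}, Theorem \ref{thmvol} gives
\begin{equation}\label{same}
E_V=E_W,\qquad\varphi_V=\varphi_W .
\end{equation}
The hypothesis of Corollary \ref{corheat} also implies \eqref{same}. Indeed, by Theorem \ref{thmvol} and Watson's lemma,
\[
\Theta_V(t)\sim e^{-tE_V}\sum_{j\geq0}c_j\,\varphi_V^{(j)}(0)\,t^{-d/2-j},\qquad t\to+\infty,
\]
where the constants $c_j>0$ depend only on $j$ and $d$, and $\varphi_V(0)>0$.

Subtracting the same constant from $V$ and $W$, we may assume that $E_V<0$. By \eqref{same} and Theorem \ref{thmvol}, the functions $\Omega_V$ and $\Omega_W$ agree near $-E_V$. By analyticity they agree everywhere. Hence $Z_V=Z_W$. By Theorem \ref{thmzeta}, the measures $dN_V$ and $dN_W$ have the same moments. They are compactly supported, so they coincide.
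\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
Suppose first that, in case (i), some periods equal $1$. Then $H=H'\otimes I+I\otimes H''$, where $H''$ is the free operator in those directions. By the binomial formula, the first $M$ moments for $H$ and for $H'$ determine each other through a triangular system that does not depend on $V$. We may therefore discard these directions, and Theorem \ref{thmgroup} applies.

The homogeneous polynomials $m_1(W,h),\dots,m_Q(W,h),h$ have only the origin as a common zero. Hence $\C[W,h]$ is a free module of rank $Q!$ over the ring they generate. For fixed $(V,h)$, consider the quotient of $\C[W]$ by the equations \eqref{sys}. The characteristic polynomial of multiplication by $R(W,h)-R(V,h)$ on this quotient is
\[
\chi(X;V,h)=\prod_W\bigl(X-R(W,h)+R(V,h)\bigr),
\]
where $W$ runs over the $Q!$ solutions of \eqref{sys}, with multiplicity. By freeness, its coefficients are homogeneous polynomials in $(V,h)$.

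Near $U\times\{0\}$, the solutions are the $W_\sigma$. By Theorem \ref{thmgroup}, exactly $|\cA|$ of the roots of $\chi$ vanish identically there. Thus the coefficient $\mathcal F_0(V,h)$ of $X^{|\cA|}$ in $\chi$ is a non-zero homogeneous polynomial. It follows that
\[
\mathcal F(V)=\mathcal F_0(V,1)\prod_{x\neq y}\bigl(V(x)-V(y)\bigr)
\]
is not identically zero.

Let $\mathcal F(V)\neq0$. Then at most $|\cA|$ solutions of \eqref{sys} with $h=1$ satisfy $R(W,1)=R(V,1)$. The potentials $\sigma V$, $\sigma\in\cA$, are $|\cA|$ distinct solutions of this kind. Any $W$ with the same first $M$ moments as $V$ is such a solution, and so it is one of them.
\end{proof}

\begin{remark}\label{sharp}
Let $V\in U$ be real, and let $h\neq0$ be real and small. Then the $Q!$ potentials $W_\sigma(V,h)/h$ are real and distinct, and they have the same first $Q$ moments as $V/h$. The period lattice of each of them is exactly $\Gamma$, so only $|\cA|<Q!$ of them are congruent to $V/h$. Hence Theorem \ref{thmB} fails on an open set of real potentials if $M$ is replaced by $Q$.
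\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{thmC}]
By Theorem \ref{thmA}, $N_V=N_W$ on $\R$. Hence $m_n(V)=m_n(W)$ for all $n$, and Theorem \ref{thmB} applies.
\end{proof}

\appendix
\section{Proof of Claim 1}

\begin{proof}
Fix an integer $l\geq n$. For $f\in C^{l+1}[0,1]$ and $\operatorname{Re}s>0$,
\[
I_s(f):=\int_0^1t^{s-1}f(t)\,dt=\sum_{j=0}^l\frac{f^{(j)}(0)}{j!\,(s+j)}
+\int_0^1t^{s-1}\Bigl(f(t)-\sum_{j=0}^l\frac{f^{(j)}(0)}{j!}t^j\Bigr)dt .
\]
The last integral converges for $\operatorname{Re}s>-l-1$. Since $l$ is arbitrary, $I_s$ extends to a meromorphic family of distributions supported in $[0,1]$. Its poles are simple, and the residue at $s=-n$ is $f\mapsto f^{(n)}(0)/n!$.

The integral in Claim 1 is obtained by applying $I_s$ to $F(\cdot,s)$ in each of the $d$ variables. It is therefore meromorphic. After multiplication by $(s+n)^d$, it tends to $(n!)^{-d}\,\partial_{t_1}^n\cdots\partial_{t_d}^nF(0,-n)$ as $s\to-n$.
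\end{proof}

\begin{thebibliography}{99}

\bibitem{AGIS} M. Abouzaid, S. Ganatra, H. Iritani, and N. Sheridan. The Gamma and Strominger--Yau--Zaslow conjectures: a tropical approach to periods. \emph{Geom. Topol.}, 24, 2020.

\bibitem{Ba} D. B\"attig. A toroidal compactification of the Fermi surface for the discrete Schr\"odinger operator. \emph{Comment. Math. Helv.}, 67, 1992.

\bibitem{BFL} T. Brysiewicz, M. Faust, and W. Liu. A counterexample to Fermi isospectral rigidity for two dimensional discrete periodic Schr\"odinger operators. arXiv:2603.11183, 2026.

\bibitem{CFK} J. Cobb, M. Faust, and A. Kretschmer. Inverse eigenvalue problems, Floquet isospectrality and the Hilbert--Chow morphism. arXiv:2601.09604, 2026.

\bibitem{FLM} J. Fillman, W. Liu, and R. Matos. Irreducibility of the Bloch variety for finite-range Schr\"odinger operators. \emph{J. Funct. Anal.}, 283(10):109670, 2022.

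\bibitem{Fr} S. Friedland. Inverse eigenvalue problems. \emph{Linear Algebra Appl.}, 17, 1977.

\bibitem{GKT} D. Gieseker, H. Kn\"orrer, and E. Trubowitz. \emph{The geometry of algebraic Fermi curves}. Perspectives in Mathematics 14. Academic Press, 1993.

\bibitem{HIK} R. Hammack, W. Imrich, and S. Klav\v{z}ar. \emph{Handbook of product graphs}. Second edition. CRC Press, 2011.

\bibitem{Ka} T. Kappeler. Isospectral potentials on a discrete lattice. III. \emph{Trans. Amer. Math. Soc.}, 314, 1989.

\bibitem{Ki} J. F. C. Kingman. A convexity property of positive matrices. \emph{Quart. J. Math. Oxford}, 12, 1961.

\bibitem{KS} W. Kirsch and B. Simon. Comparison theorems for the gap of Schr\"odinger operators. \emph{J. Funct. Anal.}, 75, 1987.

\bibitem{Ku} P. Kuchment. An overview of periodic elliptic operators. \emph{Bull. Amer. Math. Soc.}, 53, 2016.

\bibitem{Liu} W. Liu. Irreducibility of the Fermi variety for discrete periodic Schr\"odinger operators and embedded eigenvalues. \emph{Geom. Funct. Anal.}, 32(1):1--30, 2022.

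\bibitem{LiuF} W. Liu. Fermi isospectrality for discrete periodic Schr\"odinger operators. \emph{Comm. Pure Appl. Math.}, 77, 2024.

\bibitem{NP} L. Nilsson and M. Passare. Mellin transforms of multivariate rational functions. \emph{J. Geom. Anal.}, 23, 2013.

\bibitem{Pe} C. Peters. Algebraic Fermi curves. S\'eminaire Bourbaki, exp.~723. \emph{Ast\'erisque}, 189--190, 1990.

\end{thebibliography}

\end{document}
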